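# Apex vertices, vertex cloning and common graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzesik, Lee, Lidický and Volec proved that adding any number of apex vertices to a connected bipartite graph on at most five vertices gives a common graph. They conjectured the same for all connected Sidorenko graphs. We prove that adding sufficiently many apex vertices to a graph $H$ gives a common graph if and only if $H$ is triangle-free. For each fixed number of apex vertices, we prove their conjecture for all but finitely many $H$. We also show that every $K_4$-free graph is an induced subgraph of a connected common graph, as conjectured by Behague, Morrison and Noel.

## 1. Introduction

A graph $J$ is *common* if $t(J,W)+t(J,1-W)\ge 2^{1-e(J)}$ for every graphon $W$, where $t$ denotes homomorphism density. Call $J$ *strictly common* if, in addition, equality holds only when $W=1/2$ almost everywhere. A graph $H$ is *Sidorenko* if $t(H,W)\ge t(K_2,W)^{e(H)}$ for every $W$. Let $H^{+a}$ be the join of $H$ with an independent set of size $a$.

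**Conjecture** (Grzesik, Lee, Lidický and Volec [5]). *If $H$ is a connected Sidorenko graph, then $H^{+a}$ is common for all $a\ge1$. In particular, every $K_{r,s,t}$ is common.*

### Previous results

The conjecture is known in the following cases.

* $a=1$ (Sidorenko [12]).
* $v(H)\le5$ with any $a$, and even cycles with $a=2$ [5].
* Trees with $a\le5$ (Kráľ, Krnc and Lamaison [8]).
* Trees with any $a$ (Chen [2]), a result that extends to forests of average degree at least one.

Jagger, Šťovíček and Thomason [6] proved that no graph containing $K_4$ is common. Kráľ, Volec and Wei [9] embedded graphs of sufficiently large girth in common graphs, obtaining connected common graphs of every chromatic number. Ko and Lee [7] obtained high connectivity as well.

Behague, Morrison and Noel [1, Section 7] conjectured that every $K_4$-free graph is an induced subgraph of a connected common graph. They also conjectured that every nonempty $K_4$-free graph has a common blow-up.

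### New results

For a graph $F$ with a distinguished vertex $z$, let $F_a$ be obtained by replacing $z$ with $a$ pairwise nonadjacent copies, each having the neighbourhood of $z$.

**Theorem A.** *Let $F$ be $K_4$-free, and let $z$ be a vertex of degree $k$ that has two nonadjacent neighbours. If $\chi(F)\le 2^k$, then $F_a$ is strictly common for all sufficiently large $a$.*

**Corollary 1.** *Let $H$ have at least three vertices. If $H$ is triangle-free, then $H^{+a}$ is strictly common for all sufficiently large $a$. Otherwise $H^{+a}$ is uncommon for every $a\ge1$.*

*Proof.* Apply Theorem A to the apex of $H^{+1}$. The second assertion follows from [6]. ∎

Here $H$ need not be Sidorenko, connected or bipartite.

**Corollary 2.** *Every $K_4$-free graph with an edge has a common blow-up, in which only two vertices are blown up. A graph is an induced subgraph of a connected common graph if and only if it is $K_4$-free.*

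*Proof.* Take an edge $yz$. Cloning preserves $K_4$-freeness and the chromatic number. Clone $y$ until $z$ satisfies the hypotheses of Theorem A, and then clone $z$. For the second assertion, first add a vertex with one neighbour in each component. The converse is [6]. ∎

This proves both conjectures quoted from [1], with blow-up classes allowed to have different sizes. Our second theorem treats a fixed number of apices.

**Theorem B.** *For every $a\ge2$ there is $v_0(a)$ such that $H^{+a}$ is strictly common for every Sidorenko graph $H$ with $v(H)\ge v_0(a)$ and average degree at least one.*

Since complete bipartite graphs are Sidorenko and $K_{r,s,t}=K_{s,t}^{+r}$, we obtain the following.

**Corollary 3.** *For $r\ge2$, the graph $K_{r,s,t}$ is common whenever $s+t\ge v_0(r)$. In particular, if $s\ge v_0(r)$, the conjecture holds for $H=K_{r,s}$ and every $a\ge1$.*

Thus the conjecture of [5] has at most finitely many exceptions for each fixed $H$, and at most finitely many for each fixed $a$. We do not prove the full conjecture. Our thresholds come from compactness and are not explicit, and the graphs $K_{t,t,t}$ are not settled.

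**Sharpness.** For no $k\ge2$ can $2^k$ be replaced by $2^k+1$ in Theorem A. Take a connected triangle-free $F$ with $\chi(F)=2^k+1$ and a vertex $z$ of degree $k$. Attach a long path away from $z$, so that $e(F)\le k(v(F)-1)$. The colouring with $2^k$ equal red cliques and blue edges between them has monochromatic $F_a$-density $2^{-k(v(F_a)-1)}$. This is less than $2^{1-e(F_a)}$ for every $a$.

**Sources of ideas.** As in [9], we separate colourings that are close to quasirandom from those that are not. Lemma 4 is a Cauchy–Schwarz estimate of the kind used by Lovász [10]. Section 3 adapts the work of Conlon [3] and of Conlon, Fox and Wigderson [4] on Ramsey numbers of books. Applying the Sidorenko property inside neighbourhoods goes back to [12], and Lemma 7 is a variant of the standard tensor power trick.

## 2. Preliminaries

Put $U=2W-1$. Let $\sigma$ be a uniformly random sign, and put $A=A_\sigma=1+\sigma U$. The symbol $\mathbb E$ averages over $\sigma$ and all free vertex variables. Define
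$$M(J)=\mathbb E\,t(J,A_\sigma).$$
Then $J$ is strictly common exactly when $M(J)>1$ for every $U\neq0$.

We write $\|\cdot\|$ for the $L^2$ norm, $U_x=U(x,\cdot)$, and $(Uf)(x)=\int U(x,y)f(y)\,dy$. Products of two kernels are pointwise. Set
$$u=U1,\qquad \bar u=\int u,\qquad \Gamma(x,y)=\int U(x,z)U(y,z)\,dz,$$
$$P=\|u\|^2=t(K_{1,2},U),\qquad C=\|\Gamma\|^2=t(C_4,U),\qquad \Delta=P+C.$$
For a bounded, not necessarily symmetric kernel $B$, the Schatten 4-norm is given by
$$\|B\|_{S_4}^4=\iint\Big(\int B(x,z)B(y,z)\,dz\Big)^2dx\,dy .$$
It lies between the operator norm and $\|B\|$. Since $\|U\|_{S_4}^4=C$, we have $0<\Delta\le2$ whenever $U\ne0$.

We use the following standard facts (see [11]).

* Every sequence of graphons has a subsequence that converges in cut norm after relabelling.
* Graph integrals with uniformly bounded edge kernels and vertex weights are continuous in the cut norms of the edge kernels. This is the counting lemma.
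* A pointwise product of positive semidefinite kernels is positive semidefinite.

A *rooted density* of $J$ is obtained by integrating $\prod_{ij\in E(J)}U(x_i,x_j)$ over the vertices outside a given, possibly empty, set of roots.

**Lemma 4.**

(a) *A rooted density has $L^2$ norm at most $\sqrt\Delta$ if some non-root has positive degree. It has norm at most $\sqrt C$ if some non-root has degree at least two.*

(b) *If $J$ is $K_4$-free, then $|M(J)-1|\le 2^{e(J)}\Delta$.*

*Proof.* Integrating out a vertex of degree $j$ produces the factor $\int\prod_{i=1}^jU(x_i,z)\,dz$. Its squared norm is $\iint\Gamma^j$, which equals $P$ for $j=1$ and is at most $C$ for $j\ge2$. All other factors are bounded by 1 in absolute value. This proves (a).

For (b), $M(J)-1$ is the sum of $t(J',U)$ over the subgraphs $J'$ with no isolated vertices and a positive even number of edges. No such $J'$ is complete, since $K_2$ and $K_3$ have an odd number of edges. Integrate out two nonadjacent vertices and apply Cauchy–Schwarz to get $|t(J',U)|\le\Delta$. ∎

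## 3. A rigidity statement

The next inequality is due to Conlon [3]; see also [4]. We include a proof because we need the equality cases.

**Lemma 5.** *For $k\ge2$ and $t_1,\dots,t_k\in[0,2]$,*
$$\prod_i t_i+\frac1k\sum_i(2-t_i)^k\ge2 .$$
*Equality forces $t_1+t_2=2$ if $k=2$, and $t_1=\dots=t_k=1$ if $k\ge3$.*

*Proof.* For $k=2$ the left side is $2+(t_1+t_2-2)^2/2$.

Let $k\ge3$ and $p(t)=\log t+((2-t)^k-1)/k$. The sign of $p'$ is that of $1-t(2-t)^{k-1}$. Hence $p$ first increases, then decreases until $t=1$, and then increases. Also $p(1)=0$ and
$$p(1/4)\ge-\log4+\big((7/4)^3-1\big)/3>0.$$
So $p>0$ on $[1/4,2]\setminus\{1\}$. If all $t_i\ge1/4$, then $\prod t_i\ge1+\sum\log t_i$ shows that the left side is at least $2+\sum p(t_i)$, as required.

Suppose instead that $t_1<1/4$. For $k\ge4$ we have $(7/4)^k/k>2$. For $k=3$ we have $(7/4)^3/3>1.78$. If $\min(t_2,t_3)\le1$, the left side exceeds $1.78+1/3>2$. Otherwise it is at least $t_1+(2-t_1)^3/3$. This is decreasing on $[0,1/4]$, so it exceeds $1/4+1.78>2$. ∎

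For a graph $G$ on $[\ell]$ and a set $S\subseteq[\ell]$ of size $k\ge2$, define
$$w(\sigma,x)=\prod_{ij\in E(G)}A_\sigma(x_i,x_j),\qquad d(\sigma,x)=\int\prod_{i\in S}A_\sigma(x_i,z)\,dz. \tag{1}$$

**Proposition 6.** *If $\chi(G)\le 2^k$ and $d\le1$ almost everywhere on $\{w>0\}$, then $U=0$.*

The case $G=K_k$ is the graphon form of [4, Theorem 1.4].

*Proof.* Put $q=2^k$ and $B_\delta(x)=\{x':\|U_{x'}-U_x\|_{L^1}<\delta\}$. Moving each $x_i$ within $B_\delta(x_i)$ changes $d$ by at most $k2^k\delta$.

Call $x$ *typical* if every $B_\delta(x)$ has positive measure. A finite Borel measure on a separable metric space is concentrated on its support. Applying this to the distribution of $U_x$ in $L^1$ shows that almost every $x$ is typical.

Let $x$ be typical. Colour pairs by the sign of $U$, counting zero as positive. By Ramsey's theorem, for each $\delta$ there is a sign $\sigma$ such that $w(\sigma,\cdot)>0$ on a subset of $B_\delta(x)^\ell$ of positive measure. Letting $\delta\to0$, we find a sign $\sigma$ with
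$$\int A_\sigma(x,z)^k\,dz\le1. \tag{2}$$
Let $V_0=\{x:U_x=0\}$. Up to a null set, partition its complement into measurable sets $V_+$ and $V_-$ such that (2) holds on $V_\sigma$.

*Claim. The product $\prod_{i<j\le q}A_{-\sigma}(y_i,y_j)$ vanishes almost everywhere on $V_\sigma^q$.*

Suppose it is positive on a set $T\subseteq V_\sigma^q$ of positive measure. The support argument in $(L^1)^q$ gives $y\in T$ such that $T_\delta=T\cap\prod_jB_\delta(y_j)$ has positive measure for all $\delta$. By Jensen's inequality, applied once in each coordinate, the arrays $(x_{j,i})_{j\le q,\,i\le\ell}$ whose transversals $(x_{1,i_1},\dots,x_{q,i_q})$ all lie in $T_\delta$ form a set of positive measure.

Let $c:[\ell]\to[q]$ be any proper colouring of $G$. Taking $x_i=x_{c(i),i}$ shows that $w(-\sigma,\cdot)>0$ on a subset of $\prod_i B_\delta(y_{c(i)})$ of positive measure. Letting $\delta\to0$ and adding (2), we get
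$$\int\Big(\prod_{i\in S}A_{-\sigma}(y_{c(i)},z)+\frac1k\sum_{i\in S}A_\sigma(y_{c(i)},z)^k\Big)dz\le2 .$$
So equality holds in Lemma 5 for almost every $z$.

If $k\ge3$, then $U_{y_{c(i)}}=0$ for $i\in S$. If $k=2$, then $\sum_{i\in S}U_{y_{c(i)}}=0$. When the two colours on $S$ coincide, this gives a zero row. When they differ, permuting colours shows that $U_{y_1},U_{y_2},U_{y_3}$ sum to zero in pairs, so they vanish. Every case contradicts $y\in V_\sigma^q$, which proves the claim.

By the claim and Turán's theorem, $A_\sigma=2$ on at least a $1/(q-1)$ fraction of $V_\sigma^2$. Also $A_+^k+A_-^k\ge2$ everywhere. Integrating (2) over $V_+$ and $V_-$ therefore gives
$$\begin{aligned}|V_+|+|V_-|&\ge\frac q{q-1}\big(|V_+|^2+|V_-|^2\big)+2|V_+||V_-|+\big(|V_+|+|V_-|\big)|V_0|\\&=|V_+|+|V_-|+\frac{|V_+|^2+|V_-|^2}{q-1}.\end{aligned}$$
Hence $V_+$ and $V_-$ are null. ∎

## 4. Proof of Theorem A

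Let $G=F-z$ have vertex set $[\ell]$, and let $S$ be the neighbourhood of $z$. Label the vertices so that $1,2\in S$ are nonadjacent. In the notation (1), $M(F_a)=\mathbb E[wd^a]$.

Suppose the theorem fails. Then there are $a_n\to\infty$ and kernels $U_n\ne0$ with $M(F_{a_n})\le1$. We suppress the index $n$. Constants in $O(\cdot)$ depend only on $F$, and those in $O_b(\cdot)$ may also depend on $b$.

For $t\ge0$ and an integer $b\ge2$, put $\psi_b(t)=t^b-1-b(t-1)\ge0$. Then
$$\mathbb E[w\psi_b(d)]=M(F_b)-M(G)-b\big(M(F)-M(G)\big). \tag{3}$$
For $b=a_n$ this is $O(a_n\Delta)$, by Lemma 4(b) applied to $F$ and $G$. The ratio $\psi_b(t)/b$ is nondecreasing in $b$. So for each fixed $b$ and all large $n$,
$$\mathbb E[w\psi_b(d)]=O(b\Delta). \tag{4}$$
We will deduce that $C=o(\Delta)$ and $P=o(\Delta)$, which contradicts $P+C=\Delta>0$.

### Step 1: $\Delta\to0$

Pass to a convergent subsequence. By (3) and (4), the limit kernel satisfies $\mathbb E[w\psi_b(d)]=O(b)$ for all $b$. For $t>1$, $\psi_b(t)$ grows exponentially in $b$. Hence the limit has $d\le1$ almost everywhere on $\{w>0\}$. It is zero by Proposition 6, so $\Delta\to0$.

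### Step 2: $C=o(\Delta)$

Fix an even $b\ge4$. In this step take $\sigma=+$; the bound (4) remains valid because its integrand is nonnegative. Condition on $x'=(x_3,\dots,x_\ell)$, and write $\mathbb E'$ for the average over $x'$. Let $w_0$ be the product of $A$ over the edges of $G-\{1,2\}$, and put
$$f(z)=\prod_{i\in S,\ i\ge3}A(x_i,z),\qquad h(x)=\prod_{i\ge3}A(x_i,x),\qquad m=\int f .$$
Since $0\le A\le2$ and $12\notin E(G)$,
$$w\ge4^{-\ell}w_0\,h(x_1)h(x_2). \tag{5}$$
Expanding the products and applying Lemma 4(a) gives
$$\mathbb E'\big[(m-1)^2+\|Uf\|^2+\|Uh\|^2\big]=O(\Delta). \tag{6}$$

Put $\rho=Uf/m$, with $\rho=0$ if $m=0$. Then $|\rho|\le1$. Put $\beta=\sqrt m\,(1+\rho)\ge0$. As a kernel in $(x_1,x_2)$ we have $d=R+\gamma$, where
$$R=\beta(x_1)\beta(x_2),\qquad \gamma=\int\big(U(x_1,z)-\rho(x_1)\big)\big(U(x_2,z)-\rho(x_2)\big)f(z)\,dz .$$
Both $R$ and $\gamma$ are positive semidefinite. Write $[K]=\iint h(x_1)h(x_2)K(x_1,x_2)$. The identity
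$$\psi_b(d)=\psi_b(R)-b\gamma+\sum_{j=1}^b\binom bjR^{b-j}\gamma^j$$
now gives
$$[\psi_b(d)]\ge\binom b2[R^{b-2}\gamma^2]-b[\gamma].$$
Moreover,
$$0\le[\gamma]=\int f\,(Uh)^2-m\Big(\int h\rho\Big)^2\le2^\ell\|Uh\|^2.$$
Together with (4), (5) and (6), this yields
$$\mathbb E'\big(w_0[R^{b-2}\gamma^2]\big)=O(\Delta/b). \tag{7}$$

The quantity $[R^{b-2}\gamma^2]$ is the fourth power of the Schatten 4-norm of the kernel
$$h(x)^{1/2}\beta(x)^{b/2-1}\big(U(x,z)-\rho(x)\big)f(z)^{1/2}.$$
Multiplying a kernel by a bounded function of one variable increases this norm by at most a factor equal to the function's supremum norm. Define
$$B(x,z)=w_0\,h(x)\beta(x)^{b/2-1}\big(U(x,z)-\rho(x)\big)f(z).$$
Since $w_0,h,f=O(1)$, convexity and (7) give
$$\|\mathbb E'B\|_{S_4}^4\le\mathbb E'\|B\|_{S_4}^4=O(\Delta/b).$$

We now compare $\mathbb E'B$ with $U$. We have $|\rho|\le|Uf|+|m-1|$ and $|\beta-1|\le2|m-1|+|\rho|$. Hence
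$$B(x,z)=w_0h(x)f(z)\,U(x,z)+O_b\big(|m-1|+|Uf(x)|\big).$$
Lemma 4(a), with the nonadjacent roots $x$ and $z$, gives $\|\mathbb E'[w_0h(x)f(z)]-1\|=O(\sqrt\Delta)$. With (6), we obtain $\|\mathbb E'B-U\|=O_b(\sqrt\Delta)$. Therefore
$$C^{1/4}=\|U\|_{S_4}\le O\big((\Delta/b)^{1/4}\big)+O_b(\Delta^{1/2}).$$
As $\Delta\to0$, we get $\limsup C/\Delta=O(1/b)$. Since $b$ can be arbitrarily large, $C=o(\Delta)$.

### Step 3: $P=o(\Delta)$

Let $Y=w(d-1)$. Since $\psi_b(t)\ge\binom b2(t-1)_+^2$ and $w$ is bounded, (4) gives
$$\mathbb E\,Y_+^2=o(\Delta). \tag{8}$$
Expand $Y$ as a sum over the spanning subgraphs of $F$ in which $z$ is not isolated, with a factor $\sigma U$ on each edge.

First average over all vertex variables. By Lemma 4(a), a subgraph with a vertex of degree at least two contributes $O(\sqrt C)=o(\sqrt\Delta)$. A matching with $j$ edges contributes $(\sigma\bar u)^j$, and $\bar u^2\le\Delta$. Thus
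$$\mathbb E[Y\mid\sigma]=k\sigma\bar u+o(\sqrt\Delta).$$
Choosing $\sigma$ to be the sign of $\bar u$ and using (8), we get $\bar u=o(\sqrt\Delta)$.

Next keep vertex 1 as a root. A subgraph with a non-root of degree at least two contributes $o(\sqrt\Delta)$ in $L^2$. So does a subgraph with an isolated edge avoiding 1, because it has a factor $\bar u$. The remaining subgraphs are the stars centred at 1 that contain the edge $1z$. Hence, up to an error of $L^2$ norm $o(\sqrt\Delta)$,
$$\mathbb E[Y\mid\sigma,x_1]=\sigma u(x_1)\big(1+\sigma u(x_1)\big)^{\deg_G(1)} .$$
The positive part of the right side has mean square at least $P/2$. By (8) and Jensen's inequality, $P=o(\Delta)$. This completes the contradiction. ∎

## 5. Proof of Theorem B

Fix $a\ge2$. Let $H$ be a Sidorenko graph with $v$ vertices and $e\ge v/2$ edges. For $\xi=(\sigma,z_1,\dots,z_a)$, put
$$f(x)=\prod_{i=1}^aA(z_i,x),\qquad T(\xi)=\int\prod_{ij\in E(H)}A(x_i,x_j)\prod_{i\in V(H)}f(x_i)\,dx .$$
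Then $M(H^{+a})=\mathbb ET$.

A *weight* is a measurable function $\phi$ on $[0,1]$ that is bounded above and below by positive constants. Given $\xi$ and a weight $\phi$, define
$$h=\phi f,\qquad D=\int h,\qquad N=\langle h,Ah\rangle,\qquad L=\langle h\log\phi,Ah\rangle .$$

**Lemma 7.** *If $N>0$, then $\log T\ge e\log(N/D^2)+v(\log D-L/N)$.*

*Proof.* By scaling and a change of measure, the Sidorenko property has the following form. For any bounded symmetric kernel $K\ge0$ and any bounded vertex weighting $\tilde h\ge0$ of positive integral, the weighted density of $H$ is at least $\langle\tilde h,K\tilde h\rangle^e/(\int\tilde h)^{2e-v}$.

Apply this on $[0,1]^r$ with $K=A^{\otimes r}$ and $\tilde h=h^{\otimes r}\mathbf 1_X$, where
$$X=\Big\{x:\sum_{i=1}^r\log\phi(x_i)\le r(L/N+\delta)\Big\}.$$
The law of large numbers for the probability density $h(x)A(x,y)h(y)/N$ gives $\langle\tilde h,K\tilde h\rangle=(1-o(1))N^r$ as $r\to\infty$. Also $\int\tilde h\le D^r$ and $f^{\otimes r}\ge\exp(-r(L/N+\delta))\,\tilde h$. Since $2e\ge v$,
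$$T^r\ge(1-o(1))\exp\big(-vr(L/N+\delta)\big)\,N^{re}D^{-r(2e-v)} .$$
Take $r$th roots, let $r\to\infty$, and then let $\delta\to0$. ∎

Suppose Theorem B fails. Then there are such graphs $H_n$ with $v\to\infty$, and kernels $U_n\neq0$ with $M(H_n^{+a})\le1$. After passing to a subsequence and relabelling, $U_n\to U^*$ in cut norm and $v/e\to\kappa\in[0,2]$.

### 5.1. The case $U^*\ne0$

We first work with $U=U^*$. Put
$$\Phi=\log(N/D^2)+\kappa(\log D-L/N).$$
Recall that $z$ is typical if all the sets $B_\delta(z)$ of Section 3 have positive measure, and that almost every $z$ is typical.

*Claim. There are a sign $\sigma$, a typical point $z$ and a weight $\phi$ such that $N>0$ and $\Phi>0$ at $\xi=(\sigma,z,\dots,z)$.*

At such a point $f=A_z^a$. The weights $\phi_\eta=\max(A_z,\eta)^{1-a}$ satisfy $h\to A_z$ and $h\log\phi_\eta\to(1-a)A_z\log A_z$ boundedly as $\eta\to0$.

*Suppose $\kappa=0$.* If the claim fails, then $N-D^2=\sigma\langle h,Uh\rangle\le0$ for both signs, all typical $z$ and all weights. Using the weights $\zeta\phi_\eta$, we get the same inequality for $h=\zeta A_z$ whenever $1/2\le\zeta\le3/2$.

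On the other hand, $\mathbb E\,\sigma\langle A_z,UA_z\rangle=2P\ge0$. So $P=0$, and $\zeta=1$ maximises $\sigma\langle \zeta A_z,U(\zeta A_z)\rangle$ for almost every $(\sigma,z)$. The first variation gives $A_z(x)(UA_z)(x)=0$ almost everywhere. Since $u=0$, this says that $A_\sigma(z,x)\Gamma(x,z)=0$. Summing over $\sigma$ gives $\Gamma=0$, a contradiction.

*Suppose $\kappa>0$.* Put $g=1+\sigma u$ and $N_0(\sigma,z)=\langle A_z,AA_z\rangle$. Goodman's identity reads $M(K_3)=1+3P$. Let $\mathbb E^*$ denote expectation over $(\sigma,X,Y,Z)$ with density $A(X,Y)A(Y,Z)A(Z,X)/(1+3P)$.

Evaluate $\lim_{\eta\to0}\Phi$ at $(\sigma,Z)$. By the symmetry between $Y$ and $Z$, its mean is
$$\mathbb E^*\log\frac{N_0}{g(Z)^2}+\kappa(a-2)\,\mathbb E^*\log A(X,Z)+\kappa\,\mathbb E^*\log\big(g(Y)A(X,Z)\big). \tag{9}$$
The reciprocals of the three arguments of the logarithms have means at most
$$\frac{1+P}{1+3P},\qquad\frac{1+P}{1+3P},\qquad\frac1{1+3P},$$
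respectively. By Jensen's inequality, all three terms of (9) are nonnegative.

If the last term were zero, we would have $P=0$ and $A(X,Z)=1$ almost surely. In that case $(\sigma,X,Z)$ has density $A(1+\Gamma)$, so $U(x,z)(1+\Gamma(x,z))=0$ almost everywhere. For almost every $x$ with $U_x\ne0$, there is then some $z$ with $\Gamma(x,z)=-1$. This forces $|U_x|=1$ almost everywhere, and hence $\Gamma(x,\cdot)=-1$ almost everywhere. But $\int\Gamma(x,z)\,dz=(Uu)(x)=0$, a contradiction.

So (9) is positive. Taking a suitable $(\sigma,z)$ and a small $\eta$ proves the claim.

Fix $\sigma,z,\phi$ as in the claim. By continuity, $N$ and $\Phi$ are bounded below by a positive constant on $\{\sigma\}\times B_\delta(z)^a$ for small $\delta$. This set has positive measure.

With this fixed $\phi$, the functions $D,N,L$ of $\xi$ computed from $U_n$ converge in $L^2$ to those computed from $U^*$. To see this, expand the squared differences. The roots $z_i$ are pairwise nonadjacent, so each term is an integral over a simple graph, and the counting lemma applies.

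Lemma 7 now gives a constant $c>0$ such that, for large $n$, we have $T\ge\exp(c\,e(H_n))$ on a set of measure at least $c$. Hence $M(H_n^{+a})\to\infty$, a contradiction.

### 5.2. The case $U^*=0$

Now write $U=U_n$. Then $\Delta\to0$, and the operator norm $\varepsilon\le C^{1/4}$ of $U$ tends to zero. We have $\|u\|\le\varepsilon$, and $\|\Gamma_x\|\le\varepsilon$ for every $x$. Constants may depend on $a$. We write $X\approx X'$ if $X-X'$ has $L^2$ norm $o(\sqrt\Delta)$.

Pass to a subsequence on which $P/\Delta\to\theta\in[0,1]$. With $g=1+\sigma u$, choose
$$\phi(x)=\begin{cases}\max(g(x),1/2)^{1-a}&\text{if }\theta>0,\\ 1+\tfrac12\Gamma(x,z_1)&\text{if }\theta=0.\end{cases}$$
Define the following functions of $\xi$:
$$d=\int f,\qquad s=\|\phi-1\|+\|Uf\|,\qquad Q=N-D^2=\sigma\langle h,Uh\rangle,\qquad Q_0=\sigma\langle f,Uf\rangle.$$
The definitions and Lemma 4(a) give
$$s=O(\varepsilon),\qquad \|Uh\|=O(s),\qquad \mathbb E\big[s^2+(d-1)^2\big]=O(\Delta). \tag{10}$$
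Also $|Q-Q_0|=|\langle h-f,U(h+f)\rangle|=O(\varepsilon s)$, so $Q\approx Q_0$.

The weight $\phi$ is chosen to control the coefficient of $e$ in Lemma 7. A change of measure on $\xi$ will then control the coefficient of $v$.

**Step 1: $\liminf\mathbb EQ/\Delta>0$.** Put $\gamma(x,y)=\Gamma(x,y)-u(x)u(y)$ and
$$c_\sigma(x,y)=\int A(z,x)A(z,y)\,dz=1+\Gamma(x,y)+\sigma\big(u(x)+u(y)\big)=g(x)g(y)+\gamma(x,y).$$

*Suppose $\theta>0$.* With $k_j=\phi g^{a-j}=1+O(|u|)$, we have
$$\mathbb EQ=\sum_{j=0}^a\binom aj\,\mathbb E\,\sigma\iint U(x,y)\gamma(x,y)^jk_j(x)k_j(y).$$
Note that $\|\gamma_x\|\le2\varepsilon$ and $\|\gamma\|=O(\sqrt\Delta)$. Each term would vanish if $k_j$ were replaced by 1, since $\mathbb E\sigma=0$.

* For $j\ge2$, the term is $O(\int|u(x)|\,\|\gamma_x\|^2dx)=O(\varepsilon\Delta)$.
* For $j=1$, we have $k_1=1$ outside $\{|u|>1/2\}$, a set of measure at most $4P$. So the term is $O(\varepsilon P)$.
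* For $j=0$, the term is $2\,\mathbb E\langle k_0-1,\sigma u\rangle+O(\varepsilon P)$. Here $k_0=g$ where $g\ge1/2$, and $k_0\le g$ elsewhere. So $(k_0-1)\sigma u\ge u^2$ pointwise.

Thus $\mathbb EQ\ge2P-o(\Delta)=(2\theta-o(1))\Delta$.

*Suppose $\theta=0$,* so that $u\approx0$. Expanding $c_\sigma^a$ gives
$$\mathbb EQ_0=\mathbb E\,\sigma\iint Uc_\sigma^a=2aP+O(\sqrt{P\Delta})=o(\Delta).$$
Also $Q=Q_0+\sigma\langle\Gamma_{z_1}f,Uf\rangle+O(\varepsilon s^2)$. Let $K$ be the pointwise product $Uc_\sigma^{a-1}$. Integrating out $z_2,\dots,z_a$ gives
$$\mathbb EQ=\mathbb E\iint\Gamma(x,z)A(x,z)\Big(\sigma(K1)(x)+\int K(x,y)U(y,z)\,dy\Big)dx\,dz+o(\Delta).$$
Since $\|K-U\|=O(\sqrt\Delta)$ and $\varepsilon\to0$, the inner integral is $\approx\Gamma(x,z)$. Furthermore,
$$c_\sigma^{a-1}=1+(a-1)\Gamma+O\big(|u(x)|+|u(y)|+\Gamma^2\big).$$
Since $\|\Gamma_x\|^2\le\varepsilon\|\Gamma_x\|$, it follows that $K1\approx(a-1)\tau$, where $\tau(x)=\int U(x,y)\Gamma(x,y)\,dy$. Therefore
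$$\mathbb EQ=(a-1)\|\tau\|^2+C+o(\Delta)\ge(1-o(1))\Delta .$$

**Step 2: changing the measure on $\xi$.** Fix a positive integer $m$. From now on $o(\cdot)$ and $O_m(\cdot)$ may depend on $m$, but $O(\cdot)$ does not. Put
$$y(\xi)=\begin{cases}\Gamma(z_1,z_2)&\text{if }\theta<1,\\ \sigma u(z_1)&\text{if }\theta=1,\end{cases}\qquad\qquad\omega=(1+y)^m\ge0 .$$
Then $\mathbb E(\omega-1)^2=O_m(\Delta)$. For large $n$ we have $\mathbb Ey^2\ge c\Delta$, with $c>0$ independent of $m$. All moments of $y$ are nonnegative, by positive semidefiniteness when $\theta<1$ and by symmetry when $\theta=1$. Hence $\mathbb E[(\omega-1)y]\ge mc\Delta$. We claim that
$$\mathbb E[(\omega-1)Q_0]\ge-o(\Delta),\qquad \mathbb E[(\omega-1)(d-1)]\ge mc\Delta-o(\Delta). \tag{11}$$
With $f_I=\prod_{i\in I}U_{z_i}$, we have
$$Q_0=\sum_{I,J\subseteq[a]}\sigma^{1+|I|+|J|}\langle f_I,Uf_J\rangle .$$

*Suppose $\theta<1$.* Then $\omega$ does not depend on $\sigma$, so the terms with $I=J$ contribute zero. For the other terms we may assume by symmetry that there is some $i\in I\setminus J$. Then
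$$\langle f_I,Uf_J\rangle=\big(U(f_{I\setminus\{i\}}\cdot Uf_J)\big)(z_i).$$
Integrating its square over $z_i$ first, and then using Lemma 4(a), shows that its $L^2$ norm is at most $\varepsilon\sqrt\Delta$. This proves the first part of (11).

For the second part, put $r=g^{a-2}-1$. Then
$$\mathbb E[d\mid z_1,z_2]=1+y+\mathbb E_\sigma\Big[\int r+\sigma(Ur)(z_1)+\sigma\big(U(A_{z_1}r)\big)(z_2)\Big].$$
Here $\mathbb E_\sigma\int r=O(P)$, and the other two terms have $L^2$ norm $O(\varepsilon\sqrt P)$. So $\mathbb E[d-1\mid z_1,z_2]\approx y$, which suffices.

*Suppose $\theta=1$.* Then $C=o(\Delta)$, and Lemma 4(a) gives $Q_0\approx\sigma\bar u$ and $\mathbb E[d-1\mid\sigma,z_1]\approx y+(a-1)\sigma\bar u$. Both parts of (11) follow, because
$$\mathbb E[(\omega-1)\sigma\bar u]=m\bar u^2+O_m(P|\bar u|)\ge-o(\Delta).$$

Finally, $\mathbb Ed=\mathbb E\int g^a\ge1$. Combining this with (11), Step 1 and $Q\approx Q_0$, we have for large $n$
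$$\mathbb E[\omega Q]\ge0,\qquad\mathbb E[\omega(d-1)]\ge mc\Delta-o(\Delta). \tag{12}$$

**Step 3: averaging Lemma 7.** When $N=0$, interpret products of $N$ with logarithms as zero; in that case $L=0$ too. The inequality $t\log t\ge t-1$ gives
$$N\log(N/D^2)\ge Q. \tag{13}$$
With $\mathcal R=s^2+s|d-1|$, we also claim that
$$N\log D-L\ge d-1-O(\mathcal R). \tag{14}$$
This is clear if $D=0$, so assume $D>0$. We have $D-d=O(s)$ and $\int h\log\phi=D-d+O(s^2)$. Since $Ah=D+\sigma Uh$, (10) gives
$$L=D(D-d)+O(s^2)=D-d+O(\mathcal R).$$
Next, $N\log D=D^2\log D+Q\log D$, and $D^2\log D\ge D-1$. Finally, $|Q|\le\|h\|\,\|Uh\|=O(s\sqrt D)$ and $\sqrt D\,|\log D|\le|D-1|$, so $Q\log D=O(\mathcal R)$. This proves (14).

By (10), $\mathbb E\mathcal R=O(\Delta)$ and $\mathcal R\approx0$. Hence $\mathbb E[\omega\mathcal R]\le O(\Delta)+o(\Delta)$, with the $O$-constant independent of $m$. By (12) and (14), we can therefore fix $m$ so large that, for all large $n$,
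$$\mathbb E[\omega(N\log D-L)]\ge\Delta. \tag{15}$$

Put $\mu=\mathbb E[\omega N]$ and $\rho=\omega N/\mu$. Since $N=1+O(|d-1|+s)$, we have $\mathbb E(\omega N-1)^2=O_m(\Delta)$. Thus $\mu\to1$, and
$$\mathbb E[\rho\log\rho]\le\operatorname{Var}\rho=O_m(\Delta).$$
Apply Jensen's inequality with the probability density $\rho$, and then Lemma 7, (13), (12) and (15):
$$\begin{aligned}\log M(H_n^{+a})&\ge\mathbb E[\rho\log T]-\mathbb E[\rho\log\rho]\\&\ge\frac e\mu\,\mathbb E[\omega Q]+\frac v\mu\,\mathbb E[\omega(N\log D-L)]-O_m(\Delta)\\&\ge\Big(\frac v\mu-O_m(1)\Big)\Delta .\end{aligned}$$
Since $v\to\infty$ and $\Delta>0$, this is positive for large $n$. This contradicts $M(H_n^{+a})\le1$ and proves Theorem B. ∎
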